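\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\wall}{{\vdash}}
\newcommand{\fin}{{\dashv}}
\newcommand{\st}{{\star}}

\title{Ergodicity and sensitivity in the automorphism group of a full shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is undecidable whether a one-dimensional reversible cellular automaton is ergodic for the uniform Bernoulli measure, and that this problem is in fact $\Pi^0_2$-complete. Topological transitivity, sensitivity and Devaney chaos are also $\Pi^0_2$-complete for reversible cellular automata. This determines the degrees of problems shown undecidable by Lukkarila, and extends the one-dimensional theorem of Favereau and Salo on sensitivity to the reversible case. All of these results come from one length-preserving rewriting system. It stores Turing machine tapes in zones with floating boundaries, a device that Salo introduced in order to embed wreath products in the automorphism group of a full shift.
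\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite alphabet and $\sigma$ the left shift on the \emph{full shift} $\Sigma^\Z$. A \emph{cellular automaton} is a continuous self-map of $\Sigma^\Z$ commuting with $\sigma$. The bijective ones are called \emph{reversible}, and they form the automorphism group $\Aut(\Sigma^\Z)$. An automorphism is given by a finite table, and it preserves the uniform Bernoulli measure $\mu$ \cite{He69}. This paper is about how hard it is to tell from the table whether the dynamics is chaotic.

Three standard meanings of ``chaotic'' are, in increasing order of strength, sensitivity, topological transitivity, and ergodicity with respect to $\mu$. They are well understood in the presence of algebraic structure. For instance, large classes of permutive automata are ergodic \cite{ShRo91}, and ergodicity is decidable for linear automata over $\Z/m\Z$ \cite{CaFoMaMa00}.

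For general rules, sensitivity was shown undecidable in \cite{DuFoVa03}. The reversible case is harder, since a reversible rule cannot simply delete a malformed computation. Periodicity was treated by Kari and Ollinger \cite{KaOl08}, and Lukkarila then proved the following.

\begin{theorem}[\cite{Lu10}]
Sensitivity, topological transitivity and topological mixing are undecidable for one-dimensional reversible cellular automata.
\end{theorem}

The proof is a reduction from a halting problem, so it gives hardness for the first level of the arithmetical hierarchy, whereas the natural upper bound for sensitivity and transitivity is $\Pi^0_2$. Favereau and Salo \cite{FaSa25}, answering a question of Sablik and Theyssier \cite{SaTh11}, closed this gap for sensitivity of arbitrary one-dimensional cellular automata. Their automata are not reversible. To our knowledge the gap has remained for sensitivity in the reversible case, and for transitivity with or without reversibility.

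Less is known about ergodicity. To prove transitivity one may surround a pattern with any convenient context, while for ergodicity one must accept a random context, in which every finite obstacle occurs infinitely often. As far as we know, even the first half of the following problem has been open.

\begin{question}
Is it decidable whether a given automorphism of a full shift is ergodic? What are the exact degrees of ergodicity, transitivity and sensitivity?
\end{question}

Call a Turing machine with a distinguished state $p$ \emph{recurrent} if its run on the blank tape enters $p$ infinitely often. Recurrence is a $\Pi^0_2$-complete property, as the set of indices of infinite recursively enumerable sets reduces to it \cite{Ro67}. Our main result is the following.

\begin{theorem}
\label{thm:Main}
From a Turing machine $M$ one can compute automorphisms $f$ and $g$ of full shifts with the following properties.
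\begin{itemize}
\item If $M$ is recurrent, then $f$ is strongly mixing for $\mu$, and $g$ is topologically mixing.
\item If $M$ is not recurrent, then $f$ is not transitive, and $g$ has a dense set of equicontinuity points.
\end{itemize}
\end{theorem}

Together with easy upper bounds (Lemma~\ref{lem:Upper}), this answers the question.

\begin{corollary}
\label{cor:Main}
For one-dimensional reversible cellular automata, ergodicity, transitivity, sensitivity and Devaney chaos are $\Pi^0_2$-complete.
\end{corollary}

More generally, every property implied by strong mixing and implying transitivity is $\Pi^0_2$-hard, and so is every property implied by topological mixing and implying sensitivity. Applying $f$ independently in every row of $\Z^d$ gives the first of these statements in all dimensions.

The two mixing properties are in $\Pi^0_3$ by their definitions. Our method does not locate them exactly, because the automata it produces are mixing whenever they are transitive.

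\begin{question}
Are topological mixing and strong mixing $\Pi^0_3$-complete?
\end{question}

The neighborhoods of $f$ and $g$ are fixed, but their alphabets grow with $M$.

\begin{question}
Does Corollary~\ref{cor:Main} hold over the binary alphabet?
\end{question}

The main tool is the ``floating boundary'' of Salo \cite{Sa23}. He replaces the zero tails of a configuration by explicit marks $>$ and $<$, whose correctness can be checked on pairs of adjacent symbols. A local rule then knows where a finite configuration ends, although this end keeps moving. In \cite{Sa23} this is used to embed groups such as $\Z \wr \Z$ in $\Aut(\Sigma^\Z)$.

We use it to build obstacles. An obstacle is a wall followed by the tape of a Turing machine, and the wall can be removed only after the machine halts. If the tape had fixed length, we could decide which obstacles are removable, and would only reach the first level of the hierarchy. With a floating boundary, the tape can take as much room as its surroundings offer, and still cannot be tampered with. This supplies the second quantifier. As in \cite{Sa23}, malformed words are recognized by bad pairs of symbols, but here a bad pair destroys the word it occurs in.

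Section~\ref{sec:Technical} describes the obstacles as a rewriting system. In Section~\ref{sec:Ergodic} the rules are triggered by signals that pass through everything, which gives $f$. In Section~\ref{sec:Sensitive} the signals circulate on conveyor belts between the walls, which gives $g$. Section~\ref{sec:Lemmas} contains the programming of the machine and the upper bounds.

\section{Definitions}

Intervals are intervals of integers, and $\sigma(x)_i = x_{i+1}$. A \emph{cylinder} is the set of configurations with given contents on a finite interval. We write $\mu$ for the uniform Bernoulli measure on any full shift. The coordinates of a product alphabet are called \emph{tracks}. If the alphabet has a symbol $0$, the \emph{support} of a configuration is the set of cells not containing $0$, and the configuration is \emph{finite} if its support is finite.

Let $f \in \Aut(\Sigma^\Z)$, and let $U, V$ range over cylinders. We call $f$
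\begin{itemize}
\item \emph{transitive} if for all $U, V$ we have $f^t(U) \cap V \neq \emptyset$ for some $t \geq 0$,
\item \emph{topologically mixing} if for all $U, V$ this holds for all large $t$,
\item \emph{ergodic} if every invariant Borel set has measure $0$ or $1$,
\item \emph{strongly mixing} if $\mu(f^t(U) \cap V) \to \mu(U)\mu(V)$ for all $U, V$.
\end{itemize}
Say that $x$ is \emph{$k$-stable} if there is $n$ such that, whenever $y$ agrees with $x$ on $[-n,n]$, the points $f^t(y)$ and $f^t(x)$ agree on $[-k,k]$ for all $t \geq 0$. An \emph{equicontinuity point} is a point that is $k$-stable for all $k$, and $f$ is \emph{sensitive} if for some $k$ there is no $k$-stable point.

Strong mixing implies ergodicity, which implies transitivity because $\mu$ has full support. Transitivity implies sensitivity \cite{CoMa96}. Every $\sigma$-periodic point is periodic for $f$, so for automorphisms Devaney chaos is the same as transitivity.

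A \emph{rule} over an alphabet $\Gamma$ is an unordered pair $\rho$ of words of length two, written $u \leftrightarrow v$. For $i \in \Z$, let $\rho_i$ be the involution of $\Gamma^\Z$ that exchanges $u$ and $v$ in the \emph{window} $\{i,i+1\}$, and does nothing if neither word occurs there. It preserves $\mu$. To \emph{rewrite} a word or configuration is to apply finitely many rules, one after another.

\begin{definition}
A \emph{machine} $N$ consists of a tape alphabet $\Delta$ with a blank $\square$, a finite set of states $Q = Q_R \sqcup Q_L$, a halting symbol $\st \notin Q$, and maps
\[ \delta : Q \times \Delta \to \Delta \times (Q \cup \{\st\}), \qquad \delta_0 : Q_L \to Q \cup \{\st\}. \]
An \emph{instantaneous description}, or \emph{ID}, is a triple $(x,q,y)$ where $x \in \Delta^*$, $q \in Q$, and $y \in \Delta^\N$ is eventually blank. With $\delta(q,a) = (a',q')$, the steps of $N$ are
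\begin{align*}
(x,q,ay) &\to (xa',q',y) && \text{for } q \in Q_R, \\
(xa,q,y) &\to (x,q',a'y) && \text{for } q \in Q_L, \\
(\epsilon,q,y) &\to (\epsilon,\delta_0(q),y) && \text{for } q \in Q_L.
\end{align*}
The machine \emph{halts} when the state becomes $\st$.
\end{definition}

This is a deterministic Turing machine on a one-sided tape, whose head stands between two cells and faces right or left. The \emph{size} of $(x,q,y)$ is the least $m \geq |x|$ such that $xy$ is blank after its first $m$ cells.

A number $m$ is \emph{good} for $N$ if, from every ID of size at most $m$, the machine halts without the size ever exceeding $m+2$. We call $N$ \emph{frail} if it has infinitely many good numbers, and \emph{durable} if there is an ID from which it does not halt. Lemma~\ref{lem:Machine} converts a Turing machine $M$ into a machine that is frail if $M$ is recurrent, and durable otherwise.

\section{The main technical result}
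\label{sec:Technical}

Fix a machine $N$. Take two copies $\Delta^> = \{a^> \;|\; a \in \Delta\}$ and $\Delta^< = \{a^< \;|\; a \in \Delta\}$ of its tape alphabet. The \emph{zone letters} are the elements of
\[ Z = \{\wall, \fin\} \sqcup \Delta^> \sqcup \Delta^< \sqcup Q, \]
and $\wall$ is called the \emph{wall}. Let $\Gamma \supset Z$ be an alphabet with $|\Gamma| = 4|Z|$, and let $0$ and $\st$ be two letters of $\Gamma \setminus Z$. The remaining letters only serve to make zone letters rare.

\begin{definition}
A \emph{zone} is a word
\[ \wall \; x^> \; q \; y^< \; \fin, \qquad x, y \in \Delta^*, \quad q \in Q. \]
It \emph{codes} the ID $(x,q,y\square\square\cdots)$, and it is \emph{durable} if $N$ does not halt from this ID. A word of length two is \emph{good} if it occurs in a zone. A word $ac$ of length two is \emph{bad} if it is not good, $a \neq \fin$, $c \neq \wall$ and $ac \neq 00$.
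\end{definition}

The letter $\fin$ is the floating boundary. It stands for the infinite blank tail of the tape. The marks $>$ and $<$ point towards the head, and they ensure that a word which begins with $\wall$ and has only good pairs is a prefix of a zone. No good pair begins with $\fin$.

\begin{definition}
The set $R$ consists of the following rules, where $(a',q') = \delta(q,a)$.
\begin{itemize}
\item[(M)] $q\,a^< \leftrightarrow a'^>\,q'$ for $q \in Q_R$; and $a^>\,q \leftrightarrow q'\,a'^<$ and $\wall\,q \leftrightarrow \wall\,\delta_0(q)$ for $q \in Q_L$.
\item[(F)] $\fin\,0 \leftrightarrow \square^<\,\fin$.
\item[(O)] $\fin\,c \leftrightarrow \fin\,\st$ for every $c \neq \wall$.
\item[(E)] $u \leftrightarrow \st\st$ for every bad word $u$.
\end{itemize}
\end{definition}

These rules run the machine, float the boundary, overwrite what lies beyond it, and erase errors. We will use the following property several times:
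\begin{equation}
\label{eq:Shape}
\text{no side of a rule is $00$, and no side has $\wall$ as its second letter.}
\end{equation}
Note also that $\st c$ is bad for every $c \neq \wall$, and that $a\st$ is bad for every $a \neq \fin$. Thus by (E), a letter $\st$ can \emph{spread} to the right over any letter except $\wall$, and to the left over any letter except $\fin$.

\begin{example}
Suppose $q \in Q_R$ and $\delta(q,\square) = (a,\st)$, and let $c \neq \wall$. The zone $\wall q \fin$ first makes room for itself, then halts, and is then erased:
\[ \wall q \fin c \;\to\; \wall q \fin \st \;\to\; \wall q \fin 0 \;\to\; \wall q \square^< \fin \;\to\; \wall a^> \st \fin \;\to\; \cdots \;\to\; \st\st\st\st. \]
On the other hand, a letter $\st$ placed to the right of a zone cannot enter it, because $\fin\st$ is not bad.
\end{example}

Although the rules can run the machine backwards, this cannot make it halt. The argument goes back to Post \cite{Po47}.

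\begin{lemma}
\label{lem:Durable}
Suppose a durable zone begins at position $0$ of $b \in \Gamma^\Z$. Then the same is true after applying any family of rules in pairwise disjoint windows.
\end{lemma}

\begin{proof}
Consider first a single rule, in a window that meets the zone. By \eqref{eq:Shape}, nothing happens in the window $\{-1,0\}$. In the window that begins with the final $\fin$, only (F) and (O) can apply. They leave a zone coding the same ID.

Any other such window contains a good pair. Both sides of a rule (E) are bad, so only (F) and (M) can apply. Rule (F) removes a trailing blank. A rule (M) read from left to right performs one step of $N$. This step does not halt, so we get a durable zone. A rule (M) read from right to left gives a zone whose ID leads to the present one in one step, so that zone is also durable.

Given a family of rules, apply first the finitely many whose windows meet the zone. The new zone lies in the union of the old zone and these windows, so the remaining rules do not touch it.
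\end{proof}

\begin{lemma}
\label{lem:Erase}
Let $m$ be good for $N$. Let $w \in \Gamma^*$ have length at least $m+5$, begin with $\wall$, contain no other wall, and end with $0$ or $\st$. Suppose that no prefix of $w$ is a zone of length greater than $m$. Then $w$ can be rewritten to $\st^{|w|}$ without creating any new wall.
\end{lemma}

\begin{proof}
It suffices to produce a letter $\st$ with no $\fin$ to its left, as it can then spread over the whole word. Let $v$ be the longest prefix of $w$ all of whose pairs are good. It is a prefix of a zone, and $v \neq w$ because of the last letter of $w$.

If $v$ does not end with $\fin$, then its last letter and the next letter of $w$ form a bad pair, and (E) produces the required $\st$.

Otherwise $v$ is a zone, and it codes an ID of size at most $m$. By the rewritings $\fin c \to \fin\st \to \fin 0 \to \square^<\fin$, move the boundary to the last position of $w$. The zone now has at least $m+2$ tape cells. Since $m$ is good, the rules (M) can follow the computation until it halts, and this produces the required $\st$.
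\end{proof}

In a random configuration, the room available to a zone is limited by the next wall. We get around this by starting from a long stretch without walls, and working leftwards. A similar idea underlies the ergodicity criterion for kinetically constrained models \cite{CaMaRoTo08}.

\begin{theorem}
\label{thm:Irreducible}
Suppose $N$ is frail. If $\psi \in L^2(\Gamma^\Z,\mu)$ satisfies $\psi \circ \rho_i = \psi$ almost everywhere for all $\rho \in R$ and $i \in \Z$, then $\psi$ is almost everywhere constant.
\end{theorem}

\begin{proof}
Let $\tau$ be a permutation of $\Gamma^{[-n,n]}$, acting on $\Gamma^\Z$ without changing other cells. We claim that almost every $b$ can be rewritten to $\tau b$.

Let $m$ be good, and cut the interval $[n+1, n+3^m(m+5)]$ into $3^m$ blocks of length $m+5$. Consider the following events.
\begin{enumerate}
\item In $b$, some block contains no wall and ends with $\st$.
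\item In $b$, there is a wall in $[-n-m,-n-1]$.
\item Neither $b$ nor $\tau b$ has $m$ consecutive zone letters in $[-n-m, n+3^m(m+5)]$.
\end{enumerate}
The blocks have the property in the first event independently, each with probability
\[ (1-1/|\Gamma|)^{m+4}/|\Gamma| \geq 2^{-m-4}/|\Gamma|. \]
There are $3^m$ of them, so the probability of this event tends to $1$ as $m \to \infty$. So does that of the second event. Since $\tau$ preserves $\mu$ and a quarter of the letters are zone letters, the third event fails with probability at most $2(3^m(m+5)+2n+m+1)4^{-m}$, which tends to $0$.

Suppose all three events occur. Let $s_0$ be the position of a wall given by the second event, and $s_1$ the last position of a block given by the first. In $b_{[s_0,s_1]}$, the suffix beginning at the last wall contains that block, and by the third event it satisfies the assumptions of Lemma~\ref{lem:Erase}. Rewrite it to a power of $\st$. Now the suffix beginning at the previous wall satisfies the assumptions, because a zone contains no $\st$ and so consists of letters we have not touched. Continuing in this way, we fill $[s_0,s_1]$ with $\st$.

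The same procedure applies to $\tau b$, and gives the same configuration. Since rules are involutions, $b$ can be rewritten to $\tau b$. There are arbitrarily large good numbers, so the claim follows.

The maps $\rho_i$ generate a countable measure-preserving group, so $\psi$ is constant on the orbits of this group in an invariant set of full measure. By the claim, $\psi \circ \tau = \psi$ almost everywhere, for all $n$ and $\tau$. Thus $\psi$ is measurable with respect to the completed tail $\sigma$-algebra, and it is constant by Kolmogorov's zero-one law.
\end{proof}

\section{Ergodicity}
\label{sec:Ergodic}

Let $\Lambda = R \cup \{0\}$, where $0$ is regarded as a rule that does nothing. We write configurations over $\Lambda \times \{0,1\} \times \Gamma$ as triples $(\ell,r,b)$. Let $K_{\ell,r}$ apply the rule $\ell_i$ in the window $\{i,i+1\}$ for every $i$ with $r_ir_{i+1} = 10$. These windows are disjoint, so $K_{\ell,r}$ is an involution of $\Gamma^\Z$, and
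\[ f(\ell,r,b) = (\sigma^2\ell, \; \sigma^{-1}r, \; K_{\ell,r}(b)) \]
defines an automorphism.

\begin{lemma}
\label{lem:fDurable}
If $N$ is durable, then $f$ is not transitive.
\end{lemma}

\begin{proof}
Let $U$ be a cylinder in which $b$ has a durable zone at position $0$. By Lemma~\ref{lem:Durable}, no $f^t(U)$ with $t \geq 0$ meets a cylinder in which $b_0 \neq \wall$.
\end{proof}

The rules applied by $f$ at different times are not independent, since each symbol of $\ell$ travels along the entire line. We restore independence by grouping the applications according to the symbol of $\ell$ that causes them. At time $t$ and position $i$ we find the symbols $\ell_{i+2t}$ and $r_{i-t}$ of the initial configuration. Accordingly, for $k \in \Z$ let $G_k = G_k^{\ell,r}$ be the involution of $\Gamma^\Z$ that applies the rule $\ell_k$ at all positions $i$ satisfying
\[ i \equiv k \bmod 2 \qquad \text{and} \qquad r_jr_{j+1} = 10, \text{ where } j = (3i-k)/2. \]
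It preserves $\mu$, and $G_k^{\sigma^2\ell,\sigma^{-1}r} = G_{k+2}^{\ell,r}$. Define the measure-preserving homeomorphism
\[ T(\ell,r,\beta) = (\sigma^2\ell, \; \sigma^{-1}r, \; G_1G_0\beta). \]

\begin{lemma}
\label{lem:Factor}
There is a continuous measure-preserving map $\pi$ with $\pi T = f\pi$.
\end{lemma}

\begin{proof}
Given $(\ell,r,\beta)$, define $\beta^{k}$ for all $k \in \Z$ by $\beta^0 = \beta$ and $\beta^{k+1} = G_k\beta^k$. Set
\[ \pi(\ell,r,\beta) = (\ell,r,b), \qquad b_i = \beta^{i-1}_i. \]
This is continuous. Applying $T$ replaces $\beta^k$ by $\beta^{k+2}$, so the third track of $\pi T(\ell,r,\beta)$ is given by $b'_i = \beta^{i+1}_i$. We must show that $b' = K_{\ell,r}(b)$.

Call the window $\{i,i+1\}$ \emph{active} if $r_ir_{i+1} = 10$. The map $G_i$ can change the cells $i$ and $i+1$ only if this window is active, and in that case it applies $\ell_i$ to them. If cell $i$ lies in no active window, then neither $G_{i-1}$ nor $G_i$ changes it, so $b'_i = b_i$. If $\{i,i+1\}$ is active, then $\{i-1,i\}$ and $\{i+1,i+2\}$ are not. Hence $G_{i-1}$ does not change cell $i$, and $G_{i+1}$ does not change cell $i+1$. It follows that
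\[ b_ib_{i+1} = \beta^i_i\beta^i_{i+1} \qquad \text{and} \qquad b'_ib'_{i+1} = \beta^{i+1}_i\beta^{i+1}_{i+1}, \]
and these words are related by the rule $\ell_i$, as required.

To see that $\pi$ preserves $\mu$, fix $\ell$, $r$ and an interval $[m,n]$, and let $\beta$ be uniformly distributed. Let $G'_k$ be defined like $G_k$, but using only the positions $i \geq k+2$. Put $\gamma^{m-1} = \beta^{m-1}$, and $\gamma^{k+1} = G'_k\gamma^k$ for $k \geq m-1$. Every $\gamma^k$ is uniformly distributed. The map $G'_k$ fixes the cells up to $k+1$. On the cells from $k+2$ on, it acts as $G_k$ does, and it reads only these cells. So by induction on $k$,
\[ \gamma^k_i = b_i \quad (m \leq i \leq k+1), \qquad \gamma^k_i = \beta^k_i \quad (i \geq k+1). \]
Thus $b_{[m,n]} = \gamma^{n-1}_{[m,n]}$ is uniformly distributed.
\end{proof}

The map $T$ is a skew product over a Bernoulli shift, so it can be studied through an averaging operator, as in Kakutani's random ergodic theorem \cite{Ka51}. We use the following theorem of Foguel \cite{Fo63}. If $P$ is a linear contraction of a Hilbert space, then
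\[ H = \{ \psi \;|\; \|P^k\psi\| = \|P^{*k}\psi\| = \|\psi\| \text{ for all } k \geq 1 \} \]
is a closed subspace invariant under $P$ and $P^*$, and $P^k\psi \to 0$ weakly for every $\psi$ orthogonal to $H$.

\begin{lemma}
\label{lem:fFrail}
If $N$ is frail, then $f$ is strongly mixing.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Factor}, it suffices to prove this for $T$. Put $\omega_j = (\ell_{2j},\ell_{2j+1})$ and $y = (r,\beta) \in Y = \{0,1\}^\Z \times \Gamma^\Z$. Then
\[ T(\omega,y) = (\sigma\omega, \Theta_{\omega_0}y), \]
where $\Theta_a$, for $a \in \Lambda^2$, is a measure-preserving homeomorphism of $Y$. On $L^2(Y)$, let $P\psi$ be the average of the functions $\psi \circ \Theta_a$.

We first reduce the problem to $P$. Let $\phi_1, \phi_2$ be bounded functions depending only on $\omega_{[-c,c]}$ and $y$. Then $\phi_1' = \phi_1 \circ T^{-c-1}$ depends only on $y$ and the negative coordinates of $\omega$, while $\phi_2' = \phi_2 \circ T^c$ depends only on $y$ and the nonnegative ones. Let $\psi_j$ be the conditional expectation of $\phi'_j$ given $y$. By independence, for $k \geq 0$ we have
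\[ \int \phi_1 \cdot (\phi_2 \circ T^{k+2c+1}) = \int \phi_1' \cdot (\phi_2' \circ T^k) = \int \psi_1 \cdot P^k\psi_2. \]
So it suffices to show that $P^k\psi \to \int\psi$ weakly, for all $\psi \in L^2(Y)$.

Let $H$ be the subspace in Foguel's theorem. It contains the constants, so the convergence holds for $\psi$ orthogonal to $H$. On functions of $r$ alone, $P$ is composition with $\sigma^{-1}$, so the convergence holds for them too. It remains to show that every $\psi \in H$ is a function of $r$ alone.

The functions $\psi \circ \Theta_a$ all have norm $\|\psi\|$, and so does their average. Hence they are all equal to $\psi \circ \Theta_{(0,0)}$, where $\Theta_{(0,0)}(r,\beta) = (\sigma^{-1}r,\beta)$. The same holds for $P\psi, P^2\psi, \ldots$, which are also in $H$. Fix $\rho \in R$, and let $G^r$ be either the map $G_0$ for $\ell_0 = \rho$, or the map $G_1$ for $\ell_1 = \rho$. Taking $a = (\rho,0)$ or $a = (0,\rho)$, we obtain $D_k(\psi) = 0$ for all $k \geq 1$, where
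\[ D_k(\psi)^2 = \iint |\psi(\sigma^{-k}r, G^r\beta) - \psi(\sigma^{-k}r,\beta)|^2 \, dr \, d\beta. \]
Define $D_\infty$ by the same formula, with $\sigma^{-k}r$ replaced by an independent uniformly distributed variable $r'$. All the $D_k$ and $D_\infty$ are seminorms on $L^2(Y)$, bounded by twice the norm. On a function of finitely many coordinates, $D_k = D_\infty$ for large $k$. By approximation, $D_\infty(\psi) = 0$.

Thus, for almost every $r'$, the function $\psi' = \psi(r',\cdot)$ satisfies $\psi' \circ G^r = \psi'$ for almost every $r$. Let $i$ be a position of the parity used by $G^r$. Whether $G^r$ applies $\rho$ at $i$ depends on two coordinates of $r$, and these affect no other position. By Fubini's theorem we can therefore find $r$ and $\tilde r$ with
\[ G^r = \rho_i G^{\tilde r} \qquad \text{and} \qquad \psi' \circ G^r = \psi' = \psi' \circ G^{\tilde r}. \]
It follows that $\psi' \circ \rho_i = \psi'$ almost everywhere. The two choices of $G^r$ cover both parities, so $\psi'$ is constant by Theorem~\ref{thm:Irreducible}. Hence $\psi$ depends only on $r$.
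\end{proof}

\section{Sensitivity}
\label{sec:Sensitive}

The automorphism $f$ is always sensitive, since its first two tracks are shifts. We now make the walls reflect the signals. The signals between two consecutive walls then circulate on a conveyor belt, and the belts are cut and joined as walls come and go. A rule is applied where two signals meet, a way of addressing cells that we borrow from physically universal cellular automata \cite{Sc15,SaTo15}.

\subsection{The construction}

Write configurations over $\Lambda \times \Lambda \times \Gamma$ as $(\ell,r,b)$. The nonzero symbols of $\ell$ and $r$ are called \emph{$\ell$-signals} and \emph{$r$-signals}. There is a \emph{collision} at $i$ if $\ell_i = r_i \neq 0$.

Let $K$ apply the rule $\ell_i$ to $b$ at every position $i$ such that there is a collision at $i$ but none at $i+1$. The windows used are disjoint and $K$ does not change $\ell$ or $r$, so $K$ is an involution. Let $S(\ell,r,b) = (\ell',r',b)$, where
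\[ \ell'_i = \begin{cases} r_i & \text{if } b_{i+1} = \wall, \\ \ell_{i+1} & \text{otherwise,} \end{cases} \qquad\qquad r'_i = \begin{cases} \ell_i & \text{if } b_i = \wall, \\ r_{i-1} & \text{otherwise.} \end{cases} \]
So $\ell$-signals move left, $r$-signals move right, and both turn around at the left edge of a cell containing a wall. If $J$ exchanges the tracks $\ell$ and $r$, then $S^{-1} = JSJ$. Define the automorphism
\[ g = SK. \]
Since $J$ commutes with $K$, the map $I = JK$ is an involution, and
\begin{equation}
\label{eq:Symmetry}
IgI = KJSJ = g^{-1}.
\end{equation}

\begin{lemma}
\label{lem:gDurable}
If $N$ is durable, then $g$ has a dense set of equicontinuity points.
\end{lemma}

\begin{proof}
Suppose durable zones begin at positions $i < j$. By Lemma~\ref{lem:Durable}, there are walls at $i$ and $j$ at all times. No signal crosses these walls, and by \eqref{eq:Shape} rules at $i-1$ and $j-1$ have no effect. The rules applied in $[i,j-2]$ are determined by the collisions in $[i,j-1]$. Hence the contents of $[i,j-1]$ at all future times are determined by its present contents, as long as the two zones are present initially.

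It follows that a configuration with durable zones arbitrarily far to the left and to the right is an equicontinuity point. Such configurations are dense.
\end{proof}

\subsection{Removing the walls}

Outside the support of $b$, the symbols of $\ell$ and $r$ travel along straight lines in spacetime. The next lemma says that what happens there is harmless.

\begin{lemma}
\label{lem:Far}
Suppose the $b$-tracks of $x, g(x), \ldots, g^t(x)$ are supported in $[-a,a]$. Obtain $x'$ from $x$ by changing symbols of $\ell$ and $r$ whose lines avoid $[-a-1,a+1]$ at the times $0, \ldots, t$. Then for $s \leq t$, the configurations $g^s(x)$ and $g^s(x')$ differ only in the symbols travelling on these lines.
\end{lemma}

\begin{proof}
By \eqref{eq:Shape}, a rule can have an effect only at a position in $[-a-1,a]$. Whether it is applied depends only on the collisions in $[-a-1,a+1]$. The claim follows by induction on $s$.
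\end{proof}

Fix $n$ and a finite configuration $x$. Call $y$ \emph{reachable} if $y = g^t(x')$, for some $t \geq 0$ and some finite $x'$ agreeing with $x$ on $[-n,n]$. From a reachable configuration we get new ones by \emph{waiting}, that is, by applying $g$. By Lemma~\ref{lem:Far} we may also \emph{send} signals, that is, add $\ell$-signals sufficiently far to the right and $r$-signals sufficiently far to the left.

Call a finite configuration \emph{clean} if $b$ has $\st$ at the origin and $0$ elsewhere, all $\ell$-signals are at negative positions, and all $r$-signals are at positive positions. The image of a clean configuration is clean.

\begin{lemma}
\label{lem:Clean}
If $N$ is frail and the $b$-track of $x$ is nonzero, then some clean configuration is reachable.
\end{lemma}

\begin{proof}
For a finite configuration, define
\[ p = \sup\{i \;|\; b_i = \wall \text{ or } \ell_i \neq 0\}, \qquad \lambda = \inf\{i \;|\; b_i = \wall \text{ or } r_i \neq 0\}. \]
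By \eqref{eq:Shape}, $K$ can create a wall only at the position of a collision. Together with the formula for $S$, this shows that under $g$ the value of $p$ does not increase, the value of $\lambda$ does not decrease, and all $\ell$-signals end up strictly to the left of the old value of $p$. Sending $\ell$-signals does not change $\lambda$. So as long as we send no $r$-signals, all walls lie at or to the right of the initial value $\lambda_0$ of $\lambda$.

Call a configuration \emph{calm at $p$} if its rightmost wall is at $p$ and it has no $\ell$-signal in $[p,\infty)$. Call it \emph{open} if it has no wall and all $\ell$-signals are strictly to the left of all $r$-signals. If we just wait, then either $p$ drops below $\lambda_0$ and the configuration becomes open, or $p$ stabilizes and the configuration becomes calm at $p$.

Suppose the configuration is calm at $p$. While we wait it stays so, the track $b$ does not change on $[p,\infty)$, and the $r$-signals in $[p,\infty)$ move away to the right. We claim that we can apply any rule $\rho$ at any position $i \geq p$, making no other change to $b$ on $[p,\infty)$.

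First wait until those $r$-signals are more than one cell to the right of both $i$ and the support of $b$. Then, for a large $D$, send $\ell$-signals with value $\rho$ from the positions
\[ p+D \qquad \text{and} \qquad 2i-p+D+1. \]
They cross the outgoing $r$-signals where $b$ is zero, with no effect. The first one is reflected by the wall, and collides with the second at position $i$ after $i-p+D+1$ steps. There is no collision at $i+1$ at that time, so $\rho$ is applied at $i$. Nothing to the left of the wall can interfere, by \eqref{eq:Shape}. If $\rho$ neither creates nor removes a wall, then the second signal is reflected in turn, and the configuration is again calm at $p$. This proves the claim.

Now $b_{[p,\infty)} = \wall u 000\cdots$, where $u$ is a finite word without walls. Choose a good $m > |u|$. By Lemma~\ref{lem:Erase}, applied to $\wall u 0^k$ for a large $k$, there is a sequence of rewritings in $[p,\infty)$ that creates no wall and removes the one at $p$. Carry it out, and stop with the step of $g$ in which the wall disappears. At the end of this step, there is no wall and no $\ell$-signal in $[p,\infty)$.

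If we wait again, the configuration therefore becomes either open or calm at some position less than $p$. All walls are in $[\lambda_0,\infty)$, so after finitely many rounds it is open.

In an open configuration we can also apply any rule $\rho$ at any position $i$. Wait until the existing signals are far from $i$ and from the support of $b$, and send an $\ell$-signal from $i+D$ and an $r$-signal from $i-D$, both with value $\rho$. If $\rho$ creates no wall, the result is again open.

By \eqref{eq:Shape}, $b$ is still nonzero. Its leftmost nonzero letter $c$ lies in the bad pair $0c$, which we rewrite to $\st\st$. Spread $\st$ over an interval containing the origin and the support. Then shrink this interval to the origin by the rules $\st\st \leftrightarrow 0\st$ and $\st\st \leftrightarrow \st 0$. Once the last signals have moved away, the configuration is clean.
\end{proof}

\begin{lemma}
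\label{lem:gFrail}
If $N$ is frail, then $g$ is topologically mixing.
\end{lemma}

\begin{proof}
Let $U, V$ be cylinders on $[-n,n]$. Both $U$ and $I(V)$ contain finite configurations with nonzero $b$-track, and membership in them is determined by $[-n-1,n+1]$. By Lemma~\ref{lem:Clean}, there are finite $x \in U$ and $y \in I(V)$ whose forward orbits are eventually clean. Choose $a \geq n$ so that the $b$-tracks in both forward orbits are supported in $[-a,a]$.

Fix $t$ so that $g^t(y)$ is clean and has no signals in $[-a-1,a+1]$, and put $z = Ig^t(y)$. Then $z$ has the same $b$-track as a clean configuration, its $\ell$-signals are to the right of $a+1$, and its $r$-signals are to the left of $-a-1$. By \eqref{eq:Symmetry},
\[ g^j(z) = Ig^{t-j}(y) \qquad (0 \leq j \leq t). \]
In particular $g^t(z) = I(y) \in V$. The $b$-track of $g^j(z)$ is that of $g^{t-j+1}(y)$, so it is supported in $[-a,a]$.

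Let $s$ be any number so large that $g^s(x)$ is clean and has no signals in $[-a-1,a+1]$. Let $w$ be $g^s(x)$ with the signals of $z$ added. Traced backwards in time, the added signals stay outside $[-a-1,a+1]$. So by Lemma~\ref{lem:Far}, $w = g^s(x')$ for some $x' \in U$.

We can equally regard $w$ as $z$ with the signals of $g^s(x)$ added. These stay outside $[-a-1,a+1]$ in the future, so Lemma~\ref{lem:Far} gives $g^t(w) \in V$. Thus $g^{s+t}(U) \cap V \neq \emptyset$ for all large $s$.
\end{proof}

\section{Lemmas used in the introduction}
\label{sec:Lemmas}

The first lemma is a quantitative form of the $\Pi^0_2$-hardness of the uniform halting problem, which is due to Herman \cite{Her71}.

\begin{lemma}
\label{lem:Machine}
From a Turing machine $M$ with a distinguished state $p$, one can compute a machine $N$ that is frail if $M$ is recurrent, and durable otherwise.
\end{lemma}

\begin{proof}
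We may assume that $M$ has a one-sided tape, never halts, and does not move its head in its first step. Its first $t$ steps then take place in the first $t$ cells.

A nonblank symbol of $N$ consists of a \emph{flag}, which is raised or lowered, and the contents of one cell of $M$, possibly including the head and its state. The head of $N$ moves in \emph{sweeps}. Every state in $Q_R$ keeps moving right until it reads a blank, and every state in $Q_L$ keeps moving left until it reaches the end of the tape. A nonblank symbol is never replaced by a blank.

In a rightward sweep, $N$ lowers the first raised flag it meets. It remembers whether it has lowered a flag, and whether it has read the state $p$. This sweep and the following leftward sweep together simulate one step of $M$. (If the tape does not encode a configuration of $M$, it does not matter what they do to the cells of $M$.) When $N$ reads a blank in a rightward sweep, it acts as follows.
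\begin{itemize}
\item If it has lowered a flag, it sweeps back, leaving flags and blanks unchanged.
\item If it has not lowered a flag but has read $p$, it halts.
\item Otherwise it \emph{restarts}. It overwrites this cell, and then all cells to its left, with a raised flag and the blank of $M$. In the next sweep it treats the first cell as holding the initial state of $M$.
\end{itemize}

Suppose a restart takes place at cell $t$, and all later cells are blank. Then $N$ simulates $t$ steps of $M$, lowering the $t$ flags. In the next sweep it halts if $M$ is in state $p$ at time $t$, and otherwise it restarts at cell $t+1$. Up to that moment the size is at most $t+1$. If $M$ is not recurrent, then for large $t$ this process never halts, so $N$ is durable.

Suppose $M$ is in state $p$ at time $m+1$. We show that $m$ is good, which proves that $N$ is frail when $M$ is recurrent. Start from any ID of size at most $m$. As long as cell $m+1$ is blank, no sweep goes beyond it, so the size is at most $m+1$. Every rightward sweep from the left end lowers a flag, halts or restarts, and flags are raised only by restarts. So unless $N$ halts, it keeps restarting.

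Each restart fills a blank cell, and cells never become blank again. Hence, unless $N$ halts first, there is eventually a restart at cell $m+1$, and all later cells are blank at that time. By the previous paragraph, $N$ then halts without the size exceeding $m+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Compute $N$ by Lemma~\ref{lem:Machine}, and construct $f$ and $g$ from it. If $M$ is recurrent, apply Lemmas~\ref{lem:fFrail} and~\ref{lem:gFrail}. Otherwise apply Lemmas~\ref{lem:fDurable} and~\ref{lem:gDurable}.
\end{proof}

The upper bounds are standard, and we include them for completeness. Reversibility of a one-dimensional rule is decidable \cite{AmPa72}, so it makes no difference whether we treat it as a promise.

\begin{lemma}
\label{lem:Upper}
For one-dimensional reversible cellular automata, ergodicity, transitivity and sensitivity are $\Pi^0_2$ properties.
\end{lemma}

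\begin{proof}
For given $U$, $V$ and $t$, it is decidable whether $f^t(U)$ meets $V$. This gives the claim for transitivity.

Let $f$ have radius $\varrho \geq 1$. By K\r{u}rka's theorem \cite{Ku97}, $f$ is sensitive if and only if there is no cylinder $U$ together with an interval of $\varrho$ cells such that, for every $t \geq 0$, all points of $f^t(U)$ agree on that interval. The condition for a single $t$ is decidable, so sensitivity is $\Pi^0_2$.

For a cylinder $U$ and $n \geq 1$, the number
\[ e(U,n) = \Big\| \frac1n \sum_{t=0}^{n-1} 1_U \circ f^t - \mu(U) \Big\|_2^2 \]
is a computable rational. Let $\Pi$ be the orthogonal projection onto the $f$-invariant functions. Applying $\Pi$ inside the norm shows that $e(U,n) \geq \|\Pi 1_U - \mu(U)\|_2^2$, and by the mean ergodic theorem $e(U,n)$ converges to this lower bound. Thus $f$ is ergodic if and only if for all $U$ and $k \geq 1$ there is $n$ with $e(U,n) < 1/k$.
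\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
In Theorem~\ref{thm:Main}, $f$ is ergodic if and only if it is transitive, if and only if $M$ is recurrent. Likewise $g$ is sensitive if and only if $M$ is recurrent. So the three properties are $\Pi^0_2$-hard, and they are in $\Pi^0_2$ by Lemma~\ref{lem:Upper}. For automorphisms, Devaney chaos is equivalent to transitivity.
\end{proof}

\end{document}
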